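\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bbe}{{\boldsymbol\beta}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bsi}{{\boldsymbol\sigma}}
\newcommand{\bta}{{\boldsymbol\tau}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
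\theoremstyle{definition}
\newtheorem*{eg*}{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Martingale-observables for annulus SLE]{Martingale-observables for annulus SLE:\\ a direct proof by Coulomb gas correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Kang and Tak proved that the correlations of the OPE family of a Gaussian free field in a doubly connected domain, taken under the insertion of a one-leg operator, are martingale-observables for annulus SLE with force points. We give a short proof of this theorem for all $\kappa>0$, all background charges, and all boundary conditions from Dirichlet to excursion reflected. The proof uses neither a stress tensor nor the Eguchi-Ooguri and Ward equations. We differentiate one product of theta functions, and then apply Cauchy's formula in its positions and charges. The same computation gives the periodized and screened versions of the theorem, as well as the Ward and BPZ equations.
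\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about Schramm-Loewner evolution (SLE) \cite{Sch} comes from martingale-observables. These are conformally covariant functions that become local martingales when the domain is slit along the curve. A basic example is the mean of the Gaussian free field (GFF), which Schramm and Sheffield \cite{SS} used to identify the level lines of the discrete field with SLE(4). In a simply connected domain, Kang and Makarov \cite{KM} placed this example in an infinite family. They showed that every field generated from the GFF by operator product expansion (OPE) gives a martingale-observable once a one-leg operator is inserted.

In a doubly connected domain the modulus changes as the curve grows. The resulting processes, the annulus $\SLE(\kappa,\Lambda)$, were developed by Zhan \cite{Z1,Z2}. Byun, Kang and Tak extended the theorem of Kang and Makarov to them \cite[Theorem~C]{BKT}. Their proof constructs a stress tensor and verifies Ward's OPE. It then shows that the integral of the stress tensor over the inner boundary acts as the derivative in the modulus (the Eguchi-Ooguri equation), and deduces Ward's equations. Together with level two degeneracy, these give the Belavin-Polyakov-Zamolodchikov (BPZ) and BPZ-Cardy equations, to which It\^o's formula is applied. Alberts, Byun and Kang \cite{ABK} follow the same route in multiply connected domains. We know of no other proof that covers the whole OPE family.

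In this paper we replace this chain by two observations. First, a neutral Coulomb gas product of theta functions, multiplied by any solution of the heat equation in its center of charge, satisfies the null-vector equation. It is therefore a local martingale for the Loewner chain driven by Brownian motion. The boundary condition and the periodization only select the solution of the heat equation. Second, every field in the OPE family is a combination of Taylor coefficients of vertex fields, with respect to the positions and the charges, after the diagonal singularities have been divided out. The divided factors do not depend on time, so Cauchy's formula carries the martingale property to the whole family.

The theorems below are those of \cite{BKT}; only the proof is new, and its ingredients have precedents. Weighting SLE by Coulomb gas products is standard; see Schramm and Wilson \cite{SW} and Dub\'edat \cite{Dub}. Closest in spirit is the work of Kyt\"ol\"a \cite{Kyt}, who obtains local martingales in the half-plane as the coefficients of a Fock space valued Coulomb gas martingale. In the annulus, Izyurov and Kyt\"ol\"a \cite{IK} treat the one- and two-point functions of the GFF by It\^o's and Hadamard's formulas, including $\kappa\ne4$ for Dirichlet boundary conditions. Huang, Liu and Wu \cite{HLW} verify the annulus BPZ equations by Liouville's theorem for theta products with $\kappa=4$ and boundary marked points. Our summation of a three-term theta identity over pairs of charges resembles Langmann's proof of the elliptic source identity \cite{Lan}. An arbitrary solution of the heat equation already appears in the integral solutions of Felder and Varchenko \cite{FV} to the Knizhnik-Zamolodchikov-Bernard equations.

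From \cite{BKT} we use only the definitions. The other inputs are the elementary properties of the theta function, Wick's formula, It\^o's formula and Girsanov's theorem.

\section{Main results}

\subsection{Notation}
For $r>0$, let $\CC_r$ be the strip $\{0<\operatorname{Im}z<r\}$ modulo $2\pi$, and let $L_r=2\pi\Z+2ir\Z$. Marked points are always lifted to the strip. Fix $\kappa>0$ and $\chi\in[0,\infty]$, and set
\[
\Theta(r,z)=\frac1i\sum_{n\in\Z}(-1)^ne^{-r(n+\frac12)^2+i(n+\frac12)z},\qquad
\Theta_\chi(r,z)=\Theta(r,z)\,e^{z^2/4(r+\chi)}.
\]
Primes denote derivatives in $z$, and we often omit $r$. We write
\[
K=\frac{\Theta'}{\Theta},\qquad H=2K,\qquad \eta=\frac{\Theta'''(0)}{\Theta'(0)},
\]
and
\[
a=\sqrt{2/\kappa},\qquad b=\sqrt{\kappa/8}-\sqrt{2/\kappa},\qquad \lambda(x)=\tfrac12x^2-bx.
\]
Thus $\kappa/2=a^{-2}$ and $2a(a+b)=1$. A divisor $\bnu=\sum\nu_j\cdot z_j$ is \emph{neutral} if $\sum\nu_j=0$. Its symmetrization is $\bnu^\sharp=\frac12\sum(\nu_j\cdot z_j+\nu_j\cdot\bar z_j)$.

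\subsection{Basic setup}
We recall the definitions of \cite{BKT}, written on the double of the domain. A point $z$ and its mirror image $\bar z$ are treated as independent variables, so a double divisor of \cite{BKT} becomes a single divisor. The conformal map $w$ from the domain onto $\CC_r$ is extended by $w(\bar z)=\overline{w(z)}$.

The formal chiral field $\Phi^+$ is centered Gaussian with
\[
\E\,\Phi^+(z)\Phi^+(z')=-\log\Theta_\chi(w(z)-w(z')),
\]
and the GFF is $\Phi_{(0)}(z)=\Phi^+(z)-\Phi^+(\bar z)$. Its boundary condition is Dirichlet for $\chi=0$ and excursion reflected for $\chi=\infty$. A \emph{background charge} is a real neutral divisor $\bbe=\sum\beta_k\cdot q_k$, and the modified field is
\[
\Phi_\bbe(z)=\Phi_{(0)}(z)-2b\arg w'(z)+\sum_k\beta_k\arg\big\{\Theta_\chi(w(q_k)-w(z))\,\Theta_\chi(w(\bar q_k)-w(z))\big\}.
\]

For a neutral divisor $\bnu$ with complex charges, put $w_j=w(z_j)$ and $S=\sum\nu_jw_j$. The \emph{Coulomb gas correlation function} is
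\begin{equation}\label{eq:C}
C[\bnu]=e^{-S^2/4(r+\chi)}\prod_j\Theta'(0)^{\nu_j^2/2}\,w'(z_j)^{\lambda(\nu_j)}\prod_{j<k}\Theta(w_j-w_k)^{\nu_j\nu_k}.
\end{equation}
By neutrality $\sum_{j<k}\nu_j\nu_k(w_j-w_k)^2=-S^2$, so one may equally drop the first factor and replace $\Theta$ by $\Theta_\chi$. The \emph{vertex field} of a neutral divisor $\bsi=\sum\sigma_j\cdot z_j$ is
\[
\OO_\bbe[\bsi]=\frac{C[\bsi+\bbe^\sharp]}{C[\bbe^\sharp]}\;e^{\odot i\sum\sigma_j\Phi^+(z_j)},
\]
where $\odot$ denotes Wick's product. Wick's formula $e^{\odot X}e^{\odot Y}=e^{\E XY}e^{\odot(X+Y)}$ gives
\begin{equation}\label{eq:Wick}
\OO_\bbe[\bsi]\,\OO_\bbe[\bsi']=\OO_\bbe[\bsi+\bsi'],\qquad \E\,\OO_\bbe[\bsi]=C[\bsi+\bbe^\sharp]/C[\bbe^\sharp].
\end{equation}

The \emph{OPE family} $\FF_\bbe$ is generated by $1$, $\Phi_\bbe$, the exponentials $e^{*\mu\Phi_\bbe}$ $(\mu\in\C)$, and their neutral chiral parts. These parts are the differences $\Phi_\bbe^+(z)-\Phi_\bbe^+(z')$ and the vertex fields. The operations are linear combination, differentiation, and the OPE product $X*Y$, which is the constant term in the expansion of $X(y)Y(z)$ as $y\to z$. We allow any other coefficient of this expansion as well. A \emph{string} is a product of such fields at distinct points, called its nodes.

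We use two conventions. First, branches are fixed at time zero and continued along the Loewner flow. Another choice multiplies a vertex field by an entire function of the charges that does not depend on time, and this affects none of the arguments. Second, we say that $z_j$ and $z_k$ \emph{collide} if $z_j-z_k=\gamma\in L_r$. In that case the vanishing factor $\Theta(w_j-w_k)$ in \eqref{eq:C} is replaced by the limit of
\[
\Theta(w_j-w_k)/(z_j-z_k-\gamma).
\]
For $\gamma=0$ this just merges the two charges. A force point on the boundary collides with its mirror image, and the corresponding factor cancels from the drifts and observables below. The convention also defines fields with nodes on the boundary or at force points.

The covering annulus Loewner equation is
\[
\pa_tg_t(z)=H(r-t,g_t(z)-\xi_t),\qquad g_0(z)=z,\qquad \xi_0=p\in\R.
\]
The map $g_t$ sends the slit domain onto $\CC_{r-t}$. For $\SLE(\kappa,\Lambda)$ the driving process solves $d\xi_t=\sqrt\kappa\,dB_t+\Lambda\,dt$, where $\Lambda$ is evaluated at $r-t$, $\xi_t$ and the images of the force points. The case $\Lambda=0$ is the \emph{standard} annulus SLE. All marked points lie in the closed strip and differ from $p$ modulo $2\pi$.

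Given a correlation function $M$, let $M_t$ be obtained by replacing $(r,w,w(p))$ with $(r-t,g_t,\xi_t)$. We call $M$ a \emph{martingale-observable} if $M_t$ is a local martingale on $[0,T)$. Here $T$ is the first time at which $t=r$, a node or a force point is swallowed, or the partition function defining $\Lambda$ vanishes. The last alternative is relevant only in Theorem~\ref{thm:C}.

\subsection{Statement of main results}
Let $\bta$ be a real divisor of total charge $-a$. The \emph{one-leg operator}, the partition function and the drift are
\[
\Psi(p)=\OO_\bbe[a\cdot p+\bta^\sharp],\qquad Z=\E\,\Psi(p),\qquad \Lambda=\kappa\,\pa_p\log Z.
\]
The force points are the points of $\bta$ and $\bbe$. They may lie in the interior or on either boundary component. We write $\bal=\bta^\sharp+\bbe^\sharp=\sum\alpha_j\cdot x_j$.

\begin{mainthm}[{\cite[Theorem C]{BKT}}]\label{thm:A}
For every string $\XX$ of fields in $\FF_\bbe$, the function $\wh\E\XX=\E\,\Psi(p)\XX/Z$ is a martingale-observable for $\SLE(\kappa,\Lambda)$.
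\end{mainthm}

\begin{eg*}[Bosonic observables]
For $\XX=\Phi_\bbe(z)$ we obtain, up to an additive constant,
\[
\wh\E\,\Phi_\bbe(z)=-2b\arg w'(z)+2a\arg\Theta_\chi(w(z)-w(p))+2\sum\alpha_j\arg\Theta_\chi(w(z)-w(x_j)).
\]
\end{eg*}

Next let $\omega:\Z\to[0,\infty)$ be a non-zero weight such that
\[
\Psi^\omega(p)=\sum_{n\in\Z}\omega(n)\Psi(p+2\pi n)
\]
converges within correlations. The constant phase of each $\Psi(p+2\pi n)$ is chosen to make its expectation positive. Set $Z^\omega=\E\,\Psi^\omega$ and $\Lambda^\omega=\kappa\,\pa_p\log Z^\omega$.

\begin{mainthm}[{\cite[Theorem D]{BKT}}]\label{thm:B}
For every string $\XX$ of fields in $\FF_\bbe$, the function $\E\,\Psi^\omega\XX/Z^\omega$ is a martingale-observable for $\SLE(\kappa,\Lambda^\omega)$.
\end{mainthm}

Finally, let $q<p<q+2\pi$, and let $\bbe=\beta\cdot q_1-\beta\cdot q_2$ with $\beta\in\R$ and $q_2=q_1+2\pi$. The screened one-leg operator is
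\[
\Psi_\beta=c_\kappa\oint_{\mathcal P}\OO_\bbe[a\cdot p+a\cdot q-2a\cdot\zeta]\,d\zeta,\qquad
c_\kappa=\frac1{4\sin^2(4\pi/\kappa)\,\Gamma(1-4/\kappa)}.
\]
Here $\mathcal P$ is a Pochhammer contour close to the arc $[q,p]$, and nodes are taken off this arc. When $4/\kappa$ is an integer, $\Psi_\beta$ is defined by continuity in $\kappa$. Set $Z_\beta(r,p-q)=\E\,\Psi_\beta$ and $\Lambda_\beta=\kappa Z_\beta'/Z_\beta$.

\begin{mainthm}[{\cite[Theorem E]{BKT}}]\label{thm:C}
For every $\kappa>0$ and $r>0$, the function $Z_\beta(r,\cdot)$ is real and not identically zero. It solves the null-vector equation
\begin{equation}\label{eq:Zhan}
\pa_rZ=\frac\kappa2Z''+HZ'+\frac{6-\kappa}{2\kappa}H'Z+\Big(a^2\eta+\frac1{2(r+\chi)}-\frac{\pi^2\beta^2}{(r+\chi)^2}\Big)Z.
\end{equation}
For every string $\XX$ of fields in $\FF_\bbe$, the function $\E\,\Psi_\beta\XX/Z_\beta$ is a martingale-observable for $\SLE(\kappa,\Lambda_\beta)$.
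\end{mainthm}

\subsection{Organization of the paper and further results}
Section~\ref{sec:fields} contains the theta identity and the reduction of the OPE family to vertex fields. In Section~\ref{sec:MO} we carry out the main computation and prove Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:further}. In Section~\ref{sec:Ward}, which is not used elsewhere, we recover the two remaining main results of \cite{BKT}, the Ward and BPZ equations.

\section{Conformal Fock space fields}\label{sec:fields}

\subsection{Special functions}
The function $\Theta(r,\cdot)$ is odd and entire. Its zeros are simple and form the lattice $L_r$, and it is positive on $(0,2\pi)$. It satisfies
\[
\pa_r\Theta=\Theta'',\qquad\Theta(z+2\pi)=-\Theta(z),\qquad\Theta(z+2ir)=-e^{r-iz}\Theta(z);
\]
see \cite[Chapter V]{Cha}. Consequently $K$ is odd, $K(z+2\pi)=K(z)$, $K(z+2ir)=K(z)-i$, and
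\begin{equation}\label{eq:heat}
\pa_r\log\Theta=K'+K^2,\qquad\pa_r\log\Theta'(0)=\eta,\qquad K(z)=\frac1z+\frac\eta3z+O(z^3).
\end{equation}
The next identity is the classical formula of Frobenius and Stickelberger, which is also used in \cite{BKT}.

\begin{lem}\label{lem:FS}
We have $\big(K(x)-K(y)-K(x-y)\big)^2+K'(x)+K'(y)+K'(x-y)=\eta$.
\end{lem}

\begin{proof}
Fix $y\notin L_r$. The left-hand side is elliptic in $x$, invariant under $x\mapsto y-x$, and holomorphic away from $0$ and $y$ modulo $L_r$. As $x\to0$,
\[
K(x)-K(y)-K(x-y)=x^{-1}+\big(\eta/3-K'(y)\big)x+O(x^2),
\]
so the left-hand side tends to $\eta$. It therefore has no poles and is constant.
\end{proof}

\subsection{OPE calculations}
Fix finitely many distinct nodes on the double, and a neutral divisor $\bsi=\sum\sigma_j\cdot z_j$. Attach each $z_j$ to one of the nodes, and write $j\sim k$ if $z_j$ and $z_k$ are attached to the same node. Set
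\begin{equation}\label{eq:V}
V=\OO_\bbe[\bsi]\prod_{j<k,\ j\sim k}(z_j-z_k)^{-\sigma_j\sigma_k}.
\end{equation}
The quotient $\Theta(w(z)-w(z'))/(z-z')$ is holomorphic and non-zero near the diagonal. Hence, within correlations, $V$ is holomorphic in the $z_j$ near their nodes and in the charges on the hyperplane $\sum\sigma_j=0$. A \emph{basic field} is a partial derivative $\pa^mV$ in these variables, evaluated with every $z_j$ at its node and with given values of the charges.

\begin{lem}\label{lem:OPE}
Every string of fields in $\FF_\bbe$ is a finite linear combination of basic fields. The coefficients, the orders of the derivatives and the charges do not depend on $r$ and $w$.
\end{lem}

\begin{proof}
Vertex fields are basic. So are the bosonic fields, because
\[
\pa_\ve\big|_{\ve=0}\,\OO_\bbe[\ve\cdot z-\ve\cdot z']=i\big(\Phi_\bbe^+(z)-\Phi_\bbe^+(z')\big),
\]
which is $i\Phi_\bbe(z)$ when $z'=\bar z$. By \eqref{eq:Wick}, a product of basic fields with distinct nodes is basic. Differentiation at a node is the sum of the derivatives $\pa_{z_j}$ over the points attached to it.

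Now let a node $y$ tend to a node $y'$, and let $I$ and $I'$ be the sets of indices attached to them. Define $\widetilde V$ by \eqref{eq:V}, with $I\cup I'$ attached to a single node. Then
\[
V=\widetilde V\prod_{j\in I,\,k\in I'}(z_j-z_k)^{\sigma_j\sigma_k}.
\]
By Leibniz's rule, $\pa^mV$ is a finite sum of terms
\[
\mathrm{const}\cdot(y-y')^{\theta}\log^l(y-y')\;\pa^{m'}\widetilde V\qquad(\theta\in\C,\ l\ge0).
\]
The last factor is holomorphic at $y=y'$, and its Taylor coefficients there are combinations of basic fields. Inserting this Taylor series gives the OPE, and only finitely many terms contribute to each coefficient. For non-chiral fields we do the same at $\bar y$ and $\bar y'$ simultaneously. Thus all OPE coefficients lie in the span of the basic fields.

It remains to identify the exponentials. Let $W_\mu(z)=\OO_\bbe[-i\mu\cdot z+i\mu\cdot\bar z]$, with the phase that makes it real for real $\mu$. The preceding factorization reads
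\[
W_\ve(y)W_\mu(z)=|y-z|^{-2\ve\mu}\big(W_{\mu+\ve}(z)+O(|y-z|)\big),
\]
locally uniformly in $\ve$ and $\mu$. Differentiating at $\ve=0$ gives $\Phi_\bbe*W_\mu=\pa_\mu W_\mu$. Hence $\Phi_\bbe^{*n}=\pa_\mu^nW_\mu|_{\mu=0}$, and $e^{*\mu\Phi_\bbe}=\sum\mu^n\Phi_\bbe^{*n}/n!=W_\mu$.

None of the constants above involves $r$ or $w$.
\end{proof}

\section{Annulus SLE martingale-observables}\label{sec:MO}

\subsection{Null-vector equations}
Let $\bnu=\sum_{j=1}^n\nu_j\cdot z_j$ have complex charges with $\sum\nu_j=-a$. Let $f(r,S)$ be smooth, entire in $S$, and a solution of the heat equation $\pa_rf=\pa_S^2f$. Define
\begin{gather*}
Q=\prod_j\Theta'(0)^{\nu_j^2/2}\prod_{j<k}\Theta(z_j-z_k)^{\nu_j\nu_k},\qquad
P=Q\;\Theta'(0)^{-a^2/2}\prod_j\Theta(z_j-\xi)^{a\nu_j},\\
N[\bnu]=P\,f(r,S),\qquad S=a\xi+\sum_j\nu_jz_j.
\end{gather*}
The main example is $f_\chi(r,S)=(r+\chi)^{-1/2}e^{-S^2/4(r+\chi)}$, for which
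\begin{equation}\label{eq:CN}
C[a\cdot\xi+\bnu]=\Theta'(0)^{a^2}(r+\chi)^{1/2}\,N[\bnu]
\end{equation}
in the identity chart of $\CC_r$. For $\chi=\infty$ we omit the powers of $r+\chi$, so that $f_\infty=1$. We also set
\[
\delta=-\pa_r+\sum_jH(z_j-\xi)\,\pa_{z_j},\qquad\DD=\delta+\sum_j\lambda(\nu_j)H'(z_j-\xi).
\]

\begin{prop}\label{prop:null}
We have $\big(\frac\kappa2\pa_\xi^2+\DD\big)N[\bnu]=0$.
\end{prop}

\begin{proof}
Write $K_j=K(z_j-\xi)$, $K_j'=K'(z_j-\xi)$, $U=\sum\nu_jK_j$ and $U'=\sum\nu_jK_j'$. By \eqref{eq:heat} and Lemma~\ref{lem:FS},
\begin{align}
\delta\log\Theta(z_j-z_k)&=2K(z_j-z_k)(K_j-K_k)-(K'+K^2)(z_j-z_k)\notag\\
&=(K_j-K_k)^2+K_j'+K_k'-\eta.\label{eq:pair}
\end{align}
In $\DD Q/Q$, the factor $\Theta'(0)^{\nu_j^2/2}$ and the term $\lambda(\nu_j)H'$ together contribute $\frac12\nu_j^2(2K_j'-\eta)-2b\nu_jK_j'$. The first part is $\frac12\nu_j^2$ times the value of \eqref{eq:pair} at $k=j$. Therefore, with $e=\sum\nu_j$,
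\begin{align}
\frac{\DD Q}Q&=\frac12\sum_{j,k}\nu_j\nu_k\big((K_j-K_k)^2+K_j'+K_k'-\eta\big)-2bU'\notag\\
&=e\sum_j\nu_j(K_j^2+K_j')-U^2-\tfrac12e^2\eta-2bU'.\label{eq:Q}
\end{align}
Since $\delta\log\Theta(z_j-\xi)=K_j^2-K_j'$, the other factors of $P$ add $a\sum\nu_j(K_j^2-K_j')+\frac12a^2\eta$. Using $e=-a$ and $2(a+b)=1/a$, we obtain
\[
\DD P=-(U^2+U'/a)P.
\]
On the other hand, $\pa_\xi P=-aUP$ and $\pa_\xi^2P=(a^2U^2+aU')P$. Thus $a^{-2}\pa_\xi^2+\DD$ annihilates $P$. Finally, $\delta S=2U$ and $\pa_\xi S=a$, so
\[
(a^{-2}\pa_\xi^2+\DD)(Pf)=P\big(\pa_S^2f-2U\pa_Sf\big)+P\big(2U\pa_Sf-\pa_rf\big)=0.\qedhere
\]
\end{proof}

\subsection{Local martingales}
In this subsection $\xi_t=p+\sqrt\kappa B_t$. For a function $F(r,\xi,z_1,\dots,z_n)$ that is holomorphic in the $z_j$, put
\[
F_t=\prod_jg_t'(z_j)^{\lambda(\nu_j)}\;F\big(r-t,\xi_t,g_t(z_1),\dots,g_t(z_n)\big).
\]
We have $\pa_t\log g_t'(z)=H'(r-t,g_t(z)-\xi_t)$, so It\^o's formula gives
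\begin{equation}\label{eq:Ito}
dF_t=(\pa_\xi F)_t\,d\xi_t+\big(\tfrac\kappa2\pa_\xi^2F+\DD F\big)_t\,dt.
\end{equation}
Thus $N_t[\bnu]$ is a local martingale when no two of the $z_j$ collide.

To allow collisions, fix base points $z_j^0$ with $z_j^0-p\notin L_r$. For $z_j$ near $z_j^0$, set
\[
N_t^\circ[\bnu]=N_t[\bnu]\prod(z_j-z_k-\gamma_{jk})^{-\nu_j\nu_k},
\]
where the product is over the pairs $j<k$ with $\gamma_{jk}=z_j^0-z_k^0\in L_r$. Let $u$ denote the positions $z_j$ together with the charges, which range over the hyperplane $\sum\nu_j=-a$. We allow $f$ to depend holomorphically on the charges.

\begin{prop}\label{prop:Cauchy}
The function $N^\circ_t$ is holomorphic in $u$ near the base points. All of its derivatives in $u$ at the base points are local martingales, until $t=r$ or a base point is swallowed.
\end{prop}

\begin{proof}
Let $T_m$ be the first time at which $t\ge r-1/m$ or some $g_t(z_j^0)-\xi_t$ comes within $1/m$ of $L_{r-t}$. These times increase to the lifetime in the statement. The elliptic function $H'$ is bounded away from its poles, uniformly for moduli in $[1/m,r]$. By Gronwall's lemma there are non-random discs about the $z_j^0$ on which the flow exists up to $T_m$.

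Multiplying \eqref{eq:pair} by $\Theta(z_j-z_k)$ gives a linear differential equation along the flow, which remains valid at the zeros of $\Theta$. Its solution is
\[
\Theta\big(r-t,g_t(z_j)-g_t(z_k)\big)=\Theta(r,z_j-z_k)\exp\int_0^t\big((K_j-K_k)^2+K_j'+K_k'-\eta\big)\,ds,
\]
with the integrand evaluated along the flow. The integral is holomorphic on the discs, and $\Theta(r,z)/(z-\gamma)$ is holomorphic and non-zero near each $\gamma\in L_r$. Hence $N^\circ_t(u)$ is holomorphic near a non-random closed polydisc, and jointly continuous in $(t,u)$ for $t\le T_m$.

Stop at $T_m$, or earlier if the maximum of $|N_t^\circ|$ over the polydisc reaches a large constant. For $u$ without collisions, $N_t^\circ(u)$ is a constant multiple of $N_t(u)$, so the stopped process is a bounded martingale. Such $u$ are dense, and bounded convergence extends this to all $u$. By Cauchy's formula, each derivative at the center is an integral of these uniformly bounded martingales against a fixed finite measure. It is a martingale by Fubini's theorem.
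\end{proof}

\subsection{Insertion of the one-leg operator}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:OPE} we may assume that $\XX=\pa^mV$ is a basic field, the same one at all times. Take $f=f_\chi$, and take the nodes and the points of $\bal$ as base points. By \eqref{eq:Wick} and \eqref{eq:CN},
\begin{equation}\label{eq:ratio}
(\wh\E\XX)_t=\frac{Y_t}{Z_t},\qquad Y_t=\pa^mN_t^\circ[\bal+\bsi],\qquad Z_t=N_t^\circ[\bal].
\end{equation}
Indeed, the remaining factors are $C[\bbe^\sharp]^{-1}$, $w'(p)^{\lambda(a)}$ and a function of the modulus. They do not depend on $\bsi$, so they cancel. By Proposition~\ref{prop:Cauchy}, $Y$ and $Z$ are local martingales for the standard annulus SLE.

The process $Z_t$ is a continuously differentiable process multiplied by
\[
\prod_j\Theta\big(r-t,g_t(x_j)-\xi_t\big)^{a\alpha_j}\;f(r-t,S_t).
\]
Its drift vanishes, so It\^o's formula gives
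\[
dZ_t=\kappa^{-1/2}Z_t\Lambda_t\,dB_t,\qquad\Lambda=\kappa a\big(\pa_S\log f-U\big),
\]
where $U$ and $S$ are formed with $\bnu=\bal$. Both are real, because $\bal$ is real and symmetric.

Stop at $T_m$, or earlier if $|\Lambda_t|$ reaches $m$. Then $Z_t/Z_0$ is a positive martingale. By Girsanov's theorem \cite[Chapter VIII]{RY}, the process $\xi_t-\int_0^t\Lambda_s\,ds$ is a Brownian motion of speed $\kappa$ under the measure with this density. The coefficients of the Loewner system are smooth, so its solution is unique in law. The new measure is therefore the law of the stopped $\SLE(\kappa,\Lambda)$. Since $(Y/Z)\cdot Z=Y$ is a local martingale for the old measure, $Y/Z$ is a local martingale for the new one. Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{rmk*}
Under $\SLE(\kappa,\Lambda)$, the center of charge satisfies
\[
dS_t=a\,d\xi_t+2U\,dt=\sqrt2\,dB_t+2\,\pa_S\log f\,dt.
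\]
It is thus a Brownian motion for $\chi=\infty$, and otherwise a Brownian bridge that reaches $0$ at time $r+\chi$. For one force point this was observed in \cite{BKT}.
\end{rmk*}

\section{Further generalizations}\label{sec:further}

\subsection{Periodization}
Periodization, which appears for partition functions in \cite{Z2}, changes only the function $f$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Replacing $\xi$ by $\xi+2\pi n$ leaves the Loewner flow unchanged. It multiplies each $\Theta(z_j-\xi)$ by $(-1)^n$ and adds $2\pi an$ to $S$. The signs coming from $\bal$ are removed by our normalization. The others give a factor $e^{n\ell}$, where $\ell$ is a linear function of the charges of $\bsi$, determined by the choice of branches. Thus $f_\chi$ is replaced by
\[
f^\omega(r,S)=\sum_n\omega(n)e^{n\ell}f_\chi(r,S+2\pi an)=f_\chi(r,S)\sum_n\omega(n)\,e^{-\pi^2a^2n^2/(r+\chi)}\,v^n,
\]
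where $v=\exp(\ell-\pi aS/(r+\chi))$.

If $v\equiv1$, then $\chi=\infty$ and $f^\omega$ is a positive constant. Otherwise $v$ takes every non-zero value as the charges vary, and the hypothesis on $\omega$ says that the Laurent series converges for all $v\neq0$. Its coefficients do not increase when the modulus decreases. The series therefore converges locally uniformly, with all derivatives, for all moduli up to the initial one. So $f^\omega$ solves the heat equation and is entire in $S$ and $\ell$. It is positive when $\ell=0$ and $S$ is real. The proof of Theorem~\ref{thm:A} now applies with $f=f^\omega$.
\end{proof}

\subsection{Screening}
Put $s=4/\kappa=2a^2$, and let $G$ be holomorphic near $[q,p]$. For $s<1$, shrinking the Pochhammer contour onto the arc gives
\begin{equation}\label{eq:Euler}
c_\kappa\oint_{\mathcal P}\frac{G(\zeta)\,d\zeta}{(p-\zeta)^s(\zeta-q)^s}=\frac1{\Gamma(1-s)}\int_q^p\frac{G(\zeta)\,d\zeta}{(p-\zeta)^s(\zeta-q)^s}.
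\end{equation}
Here the constant phase is chosen so that the four sheets contribute $(1-e^{2\pi is})(1-e^{-2\pi is})=4\sin^2\pi s$.

Subtracting Taylor polynomials at the two endpoints continues the integral on the right meromorphically in $s$, with at most simple poles at $s=1,2,\dots$. The factor $1/\Gamma(1-s)$ cancels these poles. Hence \eqref{eq:Euler} is entire in $s$, and it is real when $s$ is real and $G$ is real on the arc. Its value at an integer is its mean over a small circle in the $s$-plane. It therefore depends continuously on $G$, and analytically on any analytic parameters, at these values of $s$ too.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $\Theta(z+2\pi)=-\Theta(z)$, the theta factors of $q_1$ and $q_2$ cancel up to constants. The background charge only shifts $S$ by $-2\pi\beta$. So, with $f(r,S)=f_\chi(r,S-2\pi\beta)$,
\[
\E\,\Psi_\beta\,\OO_\bbe[\bsi]=A(r)\,F,\qquad F=c_\kappa\oint_{\mathcal P}N[a\cdot q-2a\cdot\zeta+\bsi]\,d\zeta,
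\]
where $\xi=p$ and $A(r)=\Theta'(0)^{a^2}(r+\chi)^{1/2}e^{\pi^2\beta^2/(r+\chi)}$.

Because $\lambda(-2a)=1$, the part of $\DD N$ that belongs to $\zeta$ is $\pa_\zeta\big(H(\zeta-\xi)N\big)$. It integrates to zero, since the integrand returns to its initial branch along $\mathcal P$. Proposition~\ref{prop:null} thus gives
\begin{equation}\label{eq:F}
\big(\tfrac\kappa2\pa_\xi^2+\DD\big)F=0,
\end{equation}
where $\DD$ now acts on $q$ and the points of $\bsi$. For integer $s$ this follows by continuity.

For $\bsi=0$, the function $F$ depends only on $r$ and $x=p-q$, and $\lambda(a)=(6-\kappa)/2\kappa$. So \eqref{eq:F} is equation \eqref{eq:Zhan} for $Z_\beta=AF$, the last term being $(\pa_r\log A)Z_\beta$. Explicitly, with $S=a(p+q-2\zeta)$,
\[
Z_\beta=c_\kappa\,\Theta'(0)^{3s/2}\,\Theta(x)^{s/2}\oint_{\mathcal P}\Theta(p-\zeta)^{-s}\,\Theta(\zeta-q)^{-s}\,e^{(4\pi\beta S-S^2)/4(r+\chi)}\,d\zeta,
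\]
which is real by \eqref{eq:Euler}.

To prove non-triviality we let $r\to\infty$, as in \cite{BKT}. Then $\Theta(z)/\Theta'(0)\to2\sin(z/2)$, so $Z_\beta\to4^{-s}(2\sin\frac x2)^{s/2}J$, where for $s<1$ and $\ve=\sin\frac x4$,
\[
J=\frac1{\Gamma(1-s)}\int_{-x/2}^{x/2}\Big(\ve^2-\sin^2\frac y2\Big)^{-s}dy
=2\ve^{1-2s}\sum_{k\ge0}\binom{2k}k\frac{\Gamma(k+\frac12)}{4^k\,\Gamma(k+\frac32-s)}\,\ve^{2k}.
\]
The second equality follows by substituting $\sin\frac y2=\ve v$ and expanding $(1-\ve^2v^2)^{-1/2}$. The series is entire in $s$, so it gives $J$ for all $s$. Its coefficients are positive for large $k$, and hence $Z_\beta\not\equiv0$. Suppose now that $Z_\beta(r_0,\cdot)$ vanished identically for some $r_0$. By \eqref{eq:Zhan} and induction, all $r$-derivatives would vanish at $r_0$. Analyticity in $r$ would then give $Z_\beta\equiv0$, a contradiction.

Finally, the integrand is a $1$-differential in $\zeta$. At time $t$ we may therefore integrate in the coordinate $g_t(\zeta)$, around the arc $[g_t(q),\xi_t]$. Up to a factor independent of $\bsi$, the correlation at time $t$ is then $F_t$. This is a local martingale for the standard annulus SLE by \eqref{eq:Ito} and \eqref{eq:F}. The flow preserves the real line and the order of its points, so small discs about the nodes stay off the arc. The colliding factors do not involve $\zeta$. Hence the proof of Proposition~\ref{prop:Cauchy} applies to $F$ in place of $N$, with $u$ the positions and charges of $\bsi$. We obtain \eqref{eq:ratio} with $Z_t=g_t'(q)^{\lambda(a)}F(r-t,\xi_t-g_t(q))$, where $F$ is taken at $\bsi=0$. By \eqref{eq:Ito}, $dZ_t=\kappa^{-1/2}Z_t\Lambda_\beta\,dB_t$ with $\Lambda_\beta$ real. The change of measure in the proof of Theorem~\ref{thm:A} completes the argument.
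\end{proof}

\section{Ward's and BPZ equations}\label{sec:Ward}

Write $J=\pa\Phi_{(0)}$ and $J_\bbe=\pa\Phi_\bbe$. The stress tensor and the Virasoro field of \cite{BKT} are
\[
A_\bbe=-\tfrac12J\odot J+(ib\,\pa-\E J_\bbe)J,\qquad T_\bbe=-\tfrac12J_\bbe*J_\bbe+ib\,\pa J_\bbe.
\]
Let $\LL_\zeta$ be the Lie derivative on the double along the vector field $v_\zeta(z)=H(\zeta-z)$, acting on all marked points other than $\zeta$. In the notation of \cite{BKT}, $\LL_\zeta=\LL^+_{v_\zeta}+\LL^-_{v_{\bar\zeta}}$, $h_{1,2}=\lambda(a)$ and $\zeta_r(\pi)/\pi=-\eta/3$.

\begin{prop}[{\cite[Theorems A and B]{BKT}}]
For every string $\XX$ of fields in $\FF_\bbe$, in the identity chart of $\CC_r$,
\begin{align*}
2\,\E A_\bbe(\zeta)\XX&=(\LL_\zeta+\pa_r)\,\E\XX,\\
a^{-2}\pa_\zeta^2\,\E\Psi(\zeta)\XX&=\big(\LL_\zeta+\pa_r-\tfrac23\lambda(a)\eta+2\,\E T_\bbe(\zeta)\big)\,\E\Psi(\zeta)\XX.
\end{align*}
\end{prop}

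\begin{proof}
The operator $-(\LL_\zeta+\pa_r)$ is the derivative at $t=0$ along $(r-t,g_t)$, for the flow with constant driving value $\zeta$. It therefore commutes with the operations of Lemma~\ref{lem:OPE}, and we may take $\XX=\OO_\bbe[\bsi]$. On Coulomb gas functions it acts as $\DD$ with $\xi=\zeta$.

For a neutral divisor $\bnu$, put
\[
h[\bnu]=U+\frac S{2(r+\chi)}=\sum_j\nu_j\frac{\Theta_\chi'}{\Theta_\chi}(z_j-\zeta),\qquad R[\bnu]=h[\bnu]^2-2b\,\pa_\zeta h[\bnu].
\]
Formula \eqref{eq:Q} with $e=0$, together with $\delta S=2U$, gives $\DD C[\bnu]=-R[\bnu]\,C[\bnu]$. By \eqref{eq:Wick},
\[
(\LL_\zeta+\pa_r)\E\XX=\big(R[\bsi+\bbe^\sharp]-R[\bbe^\sharp]\big)\E\XX.
\]
The contraction of $J(\zeta)$ with the exponent of $\XX$ is $ih[\bsi]$, and $\E J_\bbe(\zeta)=ih[\bbe^\sharp]$. Wick's formula thus gives
\[
2\,\E A_\bbe(\zeta)\XX=\big(h[\bsi]^2+2h[\bbe^\sharp]h[\bsi]-2b\,\pa_\zeta h[\bsi]\big)\E\XX.
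\]
The two right-hand sides agree, which proves the first equation.

Next, $\E\Psi(\zeta)\XX=\Theta'(0)^{a^2}(r+\chi)^{1/2}N[\bal+\bsi]/C[\bbe^\sharp]$. By Proposition~\ref{prop:null},
\[
a^{-2}\pa_\zeta^2\,\E\Psi(\zeta)\XX=\Big(\LL_\zeta+\pa_r+R[\bbe^\sharp]-a^2\eta-\frac1{2(r+\chi)}\Big)\E\Psi(\zeta)\XX.
\]
Since $\E J(\zeta)J(z)=K'(\zeta-z)+\frac1{2(r+\chi)}$, the expansion in \eqref{eq:heat} gives
\[
2\,\E T_\bbe=R[\bbe^\sharp]-\frac\eta3-\frac1{2(r+\chi)}.
\]
The second equation now follows from $2\lambda(a)=3a^2-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} T.~Alberts, S.-S.~Byun and N.-G.~Kang, \emph{Conformal field theory of Gaussian free fields in a multiply connected domain}, arXiv:2407.08220.

\bibitem{BKT} S.-S.~Byun, N.-G.~Kang and H.-J.~Tak, \emph{Conformal field theory for annulus SLE: partition functions and martingale-observables}, arXiv:1806.03638.

\bibitem{Cha} K.~Chandrasekharan, \emph{Elliptic functions}, Springer, Berlin, 1985.

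\bibitem{Dub} J.~Dub\'edat, \emph{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. 22 (2009), 995--1054.

\bibitem{FV} G.~Felder and A.~Varchenko, \emph{Integral representation of solutions of the elliptic Knizhnik-Zamolodchikov-Bernard equations}, Int. Math. Res. Not. (1995), 221--233.

\bibitem{HLW} C.~Huang, M.~Liu and H.~Wu, \emph{Gaussian free field in annulus: BPZ equations and crossing probabilities for level lines}, arXiv:2607.27786.

\bibitem{IK} K.~Izyurov and K.~Kyt\"ol\"a, \emph{Hadamard's formula and couplings of SLEs with free field}, Probab. Theory Related Fields 155 (2013), 35--69.

\bibitem{KM} N.-G.~Kang and N.~Makarov, \emph{Gaussian free field and conformal field theory}, Ast\'erisque 353 (2013).

\bibitem{Kyt} K.~Kyt\"ol\"a, \emph{Virasoro module structure of local martingales of SLE variants}, Rev. Math. Phys. 19 (2007), 455--509.

\bibitem{Lan} E.~Langmann, \emph{Source identity and kernel functions for elliptic Calogero-Sutherland type systems}, Lett. Math. Phys. 94 (2010), 63--75.

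\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third edition, Springer, Berlin, 1999.

\bibitem{Sch} O.~Schramm, \emph{Scaling limits of loop-erased random walks and uniform spanning trees}, Israel J. Math. 118 (2000), 221--288.

\bibitem{SS} O.~Schramm and S.~Sheffield, \emph{Contour lines of the two-dimensional discrete Gaussian free field}, Acta Math. 202 (2009), 21--137.

\bibitem{SW} O.~Schramm and D.~B.~Wilson, \emph{SLE coordinate changes}, New York J. Math. 11 (2005), 659--669.

\bibitem{Z1} D.~Zhan, \emph{Stochastic Loewner evolution in doubly connected domains}, Probab. Theory Related Fields 129 (2004), 340--380.

\bibitem{Z2} D.~Zhan, \emph{Reversibility of whole-plane SLE}, Probab. Theory Related Fields 161 (2015), 561--618.

\end{thebibliography}

\end{document}
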